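\documentclass[final,1p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{frontmatter}
\title{Hydrodynamic-type equations with L\'evy noise in 3D unbounded domains:\\ sharp coercivity, nonlocal noise and counterexamples}
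\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martingale solutions of hydrodynamic-type equations with L\'evy noise are constructed in the whole range of stochastic parabolicity. The Gaussian noise and the small jumps may both depend on the gradient of the solution. Neither Lipschitz conditions nor moments above the second are needed, and the large jumps are only measurable. For the 3D Navier--Stokes, magneto-hydrodynamic and Boussinesq equations in uniformly $C^2$ domains we also remove, for Lipschitz noise, the usual assumption of continuity in $L^2_{loc}$. Counterexamples show that this assumption cannot be removed in the abstract setting and that the range of parabolicity is optimal.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $V\subset H$ be separable Hilbert spaces. The embedding is dense and continuous, but need not be compact. We study the equation
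\begin{align}
u(t)=u_0&+\int_0^t b(s,u(s))\,ds+\int_0^tG(s,u(s))\,dW(s)\nonumber\\
&+\int_0^t\!\!\int_YF(s,u(s-);y)\,\tilde\eta(ds,dy)+\int_0^t\!\!\int_YJ(s,u(s-);y)\,\eta(ds,dy).\label{eq}
\end{align}
Here $W$ is a cylindrical Wiener process, $\eta$ is a Poisson random measure with intensity $dt\otimes\mu$, and $F$ and $J$ describe the small and the large jumps. In hydrodynamics $H\subset L^2(\cO)$ and $V\subset H^1(\cO)$ for a possibly unbounded domain $\cO$, and
\begin{equation}\label{hydro}
b(t,u)=-\cA u-\cB(u,u)-\cR u+f(t).
\end{equation}

The existence theorem of Motyl \cite[Theorem 2.3]{M14} for \eqref{eq}--\eqref{hydro} restricts the noise in three ways.
\begin{itemize}
\item In the inequality $\|G(t,u)\|^2\le(2-a)\la\cA u,u\ra+\lambda(1+|u|^2)$ it needs $a>2-\frac2{3+\gamma}$ with $\gamma>0$, and so $a>\frac43$.
\item All coefficients are Lipschitz. The jump coefficient is Lipschitz on $H$, so it contains no derivatives. It has moments of orders $1,2,2+\gamma,4,4+2\gamma$, large jumps included.
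\item The coefficients are \emph{local}: once tested, they are continuous for the topology of $L^2_{loc}(\cO)$. For jumps this is assumption (F.3) of \cite{M14}. It excludes even $F(t,u;y)=y\,|u|\,e$ with a fixed $e\in H\setminus\{0\}$.
\end{itemize}
We examine which of these restrictions are needed. Theorem \ref{T1} removes the first two. It allows every $a>0$, with $G$ and $F$ entering the coercivity inequality on equal terms. Theorem \ref{T2} removes the third for Lipschitz noise, to which transport noise of Gaussian or jump type may be added. It applies in every uniformly $C^2$ domain of $\R^3$, with compact or noncompact boundary, to
\begin{itemize}
\item the Navier--Stokes equations,
\item the magneto-hydrodynamic (MHD) equations,
\item the Boussinesq equations.
\end{itemize}
Theorem \ref{T3} shows that $a=0$ cannot be allowed. It also shows that the abstract theorem of \cite{M14} is false without (F.3), so the spatial structure used in Theorem \ref{T2} cannot simply be omitted. Two cases remain open here: nonlocal noise in domains that are not uniformly $C^2$, and nonlocal $G$ that is Lipschitz only on $V$.

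The solutions are built from Galerkin approximations, on an extension of the given probability space and with the given $W$ and $\eta$. Limits are taken in the sense of stable convergence, following Jacod and M\'emin \cite{JM}; see Gess and Lasarzik \cite{GL} for a related construction with Gaussian noise. This needs only bounds in probability. It also avoids the strengthened Skorokhod theorem used in \cite{M14}, whose validity is questioned in \cite{BKMR} after a remark of Ondrej\'at. Continuity assumptions on balls of $V$ go back to Capi\'nski and Cutland \cite{CC}, the smoothing of stochastic integrands in time to Bensoussan \cite{Be}, and interlacing is classical \cite{IW}. Theorem \ref{T2} rests on an estimate of the energy at spatial infinity, in the spirit of Leray \cite{Le}. For deterministic flows in uniformly $C^2$ domains, the energy at infinity was controlled by Farwig, Kozono and Sohr \cite{FKS} through maximal regularity and the pressure. We use instead self-adjoint cut-off operators that preserve incompressibility and the no-slip condition. These can be inserted into the It\^o formula.

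For the Navier--Stokes equations with purely Gaussian noise the range $a>0$ is known; see Flandoli and G\c{a}tarek \cite{FG}, Mikulevicius and Rozovskii \cite{MR}, and Brze\'zniak, Motyl and Ondrej\'at \cite{BM,BMO}. In unbounded domains \cite{BM,BMO} assume locality. L\'evy noise in 3D unbounded domains was treated in \cite{M13,M14}. More recently Brze\'zniak, Kosmala, Motyl and Razafimandimby \cite{BKMR} combined the estimates of \cite{M13} with a martingale representation theorem for pure jump noise on $\R^d$. Gradient-dependent jumps appear in the well-posedness theories of Kumar and Mohan \cite{KM}, Peng, Yang and Zhai \cite{PYZ}, and Bechtel, Germ and Veraar \cite{BGV}, the last two without higher moments. Those theories give uniqueness, and do not cover finite-energy solutions of the 3D equations.

Section \ref{S2} states the results. Sections \ref{S3}--\ref{S5} contain the abstract proofs, Section \ref{S6} the applications and Section \ref{S7} the counterexamples. Two technical lemmas are proved in the appendices.

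\section{Statement of the problem}\label{S2}

We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $H$, and assume $|u|\le\|u\|_V$. The letter $h$, with or without indices, denotes nonnegative functions in $L^1_{loc}(\R_+)$. For an $H$-valued path put
\[
\cE_T(u)=\sup_{t<T}|u(t)|^2+\int_0^T\|u(t)\|_V^2\,dt .
\]

A \emph{basis} is a filtered probability space $(\Omega,\cF,(\cF_t),\Pb)$ with the usual hypotheses that carries the following noise. The process $W$ is a cylindrical Wiener process on a separable Hilbert space $Y_W$, and $\eta$ is an independent Poisson random measure on $\R_+\times Y$, with $\mu$ $\sigma$-finite. Both are adapted, and their increments after time $s$ are jointly independent of $\cF_s$.

An \emph{extension} is a basis on $\Omega\times Z$, with $Z$ Polish, that has a measure of the form $\Pb(d\omega)Q(\omega,dz)$, a larger filtration and the same $W,\eta$. By the Ionescu-Tulcea theorem, a sequence of successive extensions has a common extension: independence of the increments passes to the increasing union of the filtrations and to its usual augmentation.

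The maps $b:\R_+\times V\to V'$, $G:\R_+\times V\to\mathcal L_{HS}(Y_W,H)$ and $F,J:\R_+\times V\times Y\to H$ are measurable. They are set to zero on $H\setminus V$. Let $\cK=Y_W\oplus L^2(Y,\mu)$. Since $F$ is measurable with respect to a countably generated $\sigma$-field, we may take $\cK$ separable. Define $\Sigma(t,u):\cK\to H$ by
\[
\Sigma(t,u)^*\varphi=\bigl(G(t,u)^*\varphi,\ (F(t,u;\cdot),\varphi)\bigr).
\]
Its Hilbert--Schmidt norm is given by $\|\Sigma\|^2=\|G\|^2+\int_Y|F|^2d\mu$. For a predictable $\cK$-valued $\sigma=(\sigma_1,\sigma_2)$ write $\int\sigma\,dL=\int\sigma_1dW+\iint\sigma_2\,d\tilde\eta$. Lenglart's inequality gives
\begin{equation}\label{leng}
\Pb\Bigl(\sup_{t\le T}\Bigl|\int_0^t\sigma\,dL\Bigr|>\eps\Bigr)\le\frac\delta{\eps^2}+\Pb\Bigl(\int_0^T|\sigma|_\cK^2\,ds\ge\delta\Bigr).
\end{equation}

\noindent\textbf{Assumptions.}
\begin{description}
\item[(H.1)] There are $a>0$, $C$ and $h$ such that for all $t$ and $u\in V$
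\begin{align*}
2\la b(t,u),u\ra+\|\Sigma(t,u)\|^2&\le-a\|u\|_V^2+h(t)(1+|u|^2),\\
\|\Sigma(t,u)\|^2&\le C\|u\|_V^2+h(t)(1+|u|^2).
\end{align*}
\item[(H.2)] For every $R$ we have $|b(t,u)|_{V'}\le C_R\|u\|_V^2+h_R(t)$ when $|u|\le R$. For every $\varphi\in V$, $R$ and $\eps>0$,
\[
|\la b(t,u),\varphi\ra|+|\Sigma(t,u)^*\varphi|_\cK^2\le\eps\|u\|_V^2+h_{\varphi,R,\eps}(t)\quad\text{when }|u|\le R.
\]
\item[(H.3)] For every $\varphi\in V$ and a.e.\ $t$, the maps $\la b(t,\cdot),\varphi\ra$ and $\Sigma(t,\cdot)^*\varphi$ take weakly convergent sequences in $V$ to convergent sequences in $\R$ and $\cK$.
\item[(H.4)] $\mu\{y:J(t,u;y)\ne0\}\le h(t)$ for all $t$ and $u$.
\end{description}
By (H.1) and the first part of (H.2), it suffices to check the conditions involving $\varphi$ on a dense subspace of $V$.

\begin{definition}
A \emph{martingale solution} of \eqref{eq} is an adapted $H$-valued process $u$ on an extension of the given basis with two properties. Its paths are weakly c\`adl\`ag and lie in $L^2_{loc}(\R_+;V)$. For each $\varphi\in V$, equation \eqref{eq} tested with $\varphi$ holds a.s.\ for all $t\ge0$.
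\end{definition}

\begin{theorem}\label{T1}
Assume (H.1)--(H.4). Then \eqref{eq} has a martingale solution for every $\cF_0$-measurable $u_0:\Omega\to H$. If $J=0$, the solution satisfies
\begin{equation}\label{mom}
\E\,\cE_T(u)\le c_T(1+\E|u_0|^2),\qquad T>0 .
\end{equation}
\end{theorem}

Let us recall the framework of \cite{M14}. There $H\subset L^2(\cO)$, $V\subset H^1(\cO)$ with equivalent norms, and $\|u\|_V^2=|u|^2+\|u\|^2$, where $\|u\|^2=(\!(u,u)\!)$. The drift is \eqref{hydro}, with $\la\cA u,v\ra=(\!(u,v)\!)$ and $f\in L^2_{loc}(\R_+;V')$. The operator $\cR:H\to V'$ is bounded and $-\la\cR u,u\ra\le c|u|^2$. The bounded bilinear map $\cB:V\times V\to V'$ satisfies $\la\cB(w,u),u\ra=0$. It also satisfies $|\cB(w,u)|_{V_*'}\le c|w||u|$ for a dense Hilbert subspace $V_*\subset V$. A single jump coefficient $F_\circ$ is split as $F=1_{Y_0}F_\circ$ and $J=1_{Y\setminus Y_0}F_\circ$, where $\mu(Y\setminus Y_0)<\infty$. The locality assumptions (B.5), (F.3) and (G.3) of \cite{M14} imply:
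\begin{description}
\item[(Loc)] If $v_n$ is bounded in $L^\infty(0,T;V)$ and $v_n\to v$ in $L^2(0,T;L^2_{loc}(\cO))$, then $\la\cB(v_n,v_n),\varphi\ra$ and $\Sigma(\cdot,v_n)^*\varphi$ converge in measure on $(0,T)$ to their values at $v$, for every $\varphi\in V_*$.
\end{description}

\begin{cor}\label{C1}
In this framework assume (Loc), and that for some $a\in(0,2]$ and all $\varphi\in V_*$
\begin{equation}\label{par}
\|\Sigma(t,u)\|^2\le(2-a)\|u\|^2+\lambda(1+|u|^2),\qquad|\Sigma(t,u)^*\varphi|_\cK^2\le c_\varphi(1+|u|^2).
\end{equation}
Then \eqref{eq} has a martingale solution. If (Loc) and \eqref{par} hold with $F_\circ$ in place of $F$, then there is a solution satisfying \eqref{mom}.
\end{cor}

The last statement contains \cite[Theorem 2.3]{M14}.

For the second theorem let $\cO\subset\R^3$ be open. We assume that $H^1(\cO)\subset L^6(\cO)$ and that restriction from $H^1(\cO)$ to $L^2$ of a bounded subset of $\cO$ is compact. Let $H$ and $V$ be closed subspaces of $L^2(\cO;\R^m)$ and $H^1(\cO;\R^m)$, and let $\Pi$ be the orthogonal projection onto $H$. Fix $\chi\in C_c^\infty(\R^3;[0,1])$ equal to $1$ near $0$, and put $\chi_j(x)=\chi(x/j)$.
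\begin{description}
\item[(L.1)] $\la\cA u,v\ra=(\!(u,v)\!)=\int q(\nabla u,\nabla v)\,dx$ for a constant, symmetric, nonnegative form $q$. The norm $\|u\|_V^2=|u|^2+\|u\|^2$ is equivalent on $V$ to that of $H^1$. Further,
\[
\la\cB(w,u),v\ra=\beta(w,u,v):=\sum_i\int_\cO(\mathcal M_i(w)\partial_iu)\cdot v\,dx,
\]
where the $\mathcal M_i$ are linear maps from $\R^m$ to $m\times m$ matrices, and $\beta(w,u,v)=-\beta(w,v,u)$ for $w\in V$ and $u,v\in H^1$.
\item[(L.2)] There are bounded self-adjoint operators $K_j$ on $H$ that leave $V$ invariant and tend strongly to $I$ in $H$ and in $V$. The operators $C_j=K_j-\chi_j$ are compact from $H$ to $L^2\cap L^3$ and from $V$ to $H^1$, with norms bounded in $j$.
\item[(L.3)] The coefficients are
\[
b=-\cA u-\cB(u,u)+f(t)+g(t,u),\qquad\Sigma=\Sigma_0u+\Sigma_1(t,u),
\]
with $f\in L^2_{loc}(\R_+;V')$. The measurable maps $g$ and $\Sigma_1$ are Lipschitz from $H$ to $H$ and to $\mathcal L_{HS}(\cK,H)$, uniformly in $t$, and $|g(t,0)|^2+\|\Sigma_1(t,0)\|^2\le h(t)$. Finally $\Sigma_0u=\Pi\Gamma u$, where
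\[
(\Gamma u)k=\sum_i(\gamma_i,k)_\cK\,\partial_iu,\qquad\gamma_i\in L^\infty(\cO;\cK),
\]
and $\|\Sigma_0u\|^2\le(2-a)\|u\|^2+\lambda|u|^2$ for some $a\in(0,2]$.
\end{description}
Conditions (L.1) and (L.2) do not involve the noise. They are verified in Section \ref{S6}.

\begin{theorem}\label{T2}
The conclusions of Theorem \ref{T1} hold under (L.1)--(L.3) and (H.4).
\end{theorem}

\begin{theorem}\label{T3}
\begin{itemize}
\item[(a)] Theorem \ref{T1} is false if $a=0$ is allowed in (H.1).
\item[(b)] It is false if (H.2) is required only for some $\eps=\eps(\varphi,R)$.
\item[(c)] There are data with $\cO=\R^3$, $G=0$, $u_0=0$ and a bounded Lipschitz jump coefficient that satisfy all assumptions of \cite[Theorem 2.3]{M14} except (F.3), and admit no martingale solution on any interval $[0,T]$.
\end{itemize}
\end{theorem}

\section{Auxiliary results from functional analysis}\label{S3}

Let $\Lambda\ge I$ be the self-adjoint operator in $H$ with form $(\cdot,\cdot)_V$. For $k\ge0$ let $\Delta_k$ be the spectral projection of $\Lambda^{1/2}$ for $[2^k,2^{k+1})$. The norm $(\sum_k4^k|\Delta_ku|^2)^{1/2}$ is equivalent to $\|u\|_V$. Joining orthonormal bases of the spaces $\Delta_kH$, we get an orthonormal basis $(e_i)$ of $H$ that is also orthogonal for this norm. Hence the projections $P_n$ onto $H_n=\operatorname{span}(e_1,\dots,e_n)$ tend strongly to $I$ in $V$ as well as in $H$.

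We often use the standard fact that a compact linear operator $\mathcal T$ from $V$ to a Banach space satisfies
\begin{equation}\label{ehr}
\|\mathcal Tu\|\le\eps\|u\|_V+c_\eps|u|,\qquad\eps>0.
\end{equation}

\begin{definition}
Let $E$ be a separable Hilbert space and $p\in\{1,2\}$. Measurable maps $\Phi_n:\R_+\times V\to E$ \emph{converge $p$-regularly} to $\Phi$ if:
\begin{itemize}
\item for a.e.\ $t$, $v_n\wto v$ in $V$ implies $\Phi_n(t,v_n)\to\Phi(t,v)$;
\item for all $R$ and $\eps>0$ there is $h_{R,\eps}$ with $|\Phi_n(t,v)|^p\le\eps\|v\|_V^2+h_{R,\eps}(t)$ for all $n$ and $|v|\le R$.
\end{itemize}
\end{definition}

\begin{lemma}\label{Lreg}
Let $\Phi_n\to\Phi$ $p$-regularly, and let $v,v_k$ range over the paths with $\cE_T\le R^2$.
\begin{itemize}
\item[(a)] The functions $|\Phi_n(\cdot,v)|^p$ and $|\Phi(\cdot,v)|^p$ are uniformly integrable on $(0,T)$.
\item[(b)] $\Phi_n(\cdot,v)\to\Phi(\cdot,v)$ in $L^p(0,T;E)$, uniformly in $v$.
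\item[(c)] If $v_k(t)\wto v(t)$ in $H$ for a.e.\ $t$, then $\Phi(\cdot,v_k)\to\Phi(\cdot,v)$ in $L^p(0,T;E)$.
\end{itemize}
\end{lemma}

\begin{proof}
The integral in (a) over a set $D$ is at most $\eps R^2+\int_Dh_{R,\eps}$, which proves (a). For (b) and (c) it now suffices to prove convergence in measure. The set $\{t:\|v(t)\|_V>M\}$ has measure at most $R^2/M^2$, so we may restrict attention to values in the ball $B_M=\{\|v\|_V\le M\}$. On $B_M$ the weak topologies of $V$ and $H$ coincide, and they are compact and metrizable. Hence, for a.e.\ $t$, $\Phi_n(t,\cdot)\to\Phi(t,\cdot)$ uniformly on $B_M$, and the limit is uniformly continuous there. This gives (b) and (c).
\end{proof}

\section{Compactness and tightness results}\label{S4}

Fix a stopping time $\tau\le\infty$ and an $\cF_\tau$-measurable $\xi:\Omega\to H$. Integrals from $\tau$ to $t$ are zero when $t<\tau$. Let $Z=\mathbb D(\R_+;\R)^{\mathbb N}$, with the product of the Skorokhod topologies. For $(\omega,z)\in\Omega\times Z$ let $u(\omega,z)$ be the path with coordinates $z_i+(\xi,e_i)1_{[\tau,\infty)}$.

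Convergence in $Z$ implies convergence of all coordinates outside a countable set of times. So $\cE_T(u(\omega,z))\in[0,\infty]$ is lower semicontinuous in $z$. If it is finite for all $T$, the path is $H$-valued and weakly c\`adl\`ag.

Consider adapted, weakly c\`adl\`ag processes $u_n$ such that $\cE_T(u_n)$ is bounded in probability for every $T$. Write $u_n=u(\cdot,x_n)$ with $Z$-valued $x_n$. We call a measurable map $\Psi$ from $\Omega\times Z$ to a Polish space \emph{admissible} if for each $\delta>0$ there is a measurable set $\cC\subset\Omega\times Z$ such that
\begin{itemize}
\item its sections $\cC_\omega$ are closed, and $\Psi(\omega,\cdot)$ restricted to $\cC_\omega$ is continuous;
\item $\sup_n\Pb(x_n\notin\cC_\omega)\le\delta$.
\end{itemize}
If $\Phi$ is a $p$-regular limit, then $1_{(\tau,T)}\Phi(\cdot,u)\in L^p(0,T;E)$ is admissible. This is Lemma \ref{Lreg}(c) with $\cC=\{\cE_T\le R^2\}$.

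\begin{prop}\label{Plim}
Suppose that for all $i$ and $n\ge i$
\[
(u_n(t),e_i)=1_{t\ge\tau}(\xi,e_i)+\int_\tau^t\alpha_n^i\,ds+\int_\tau^t\sigma_n^i\,dL,
\]
with predictable integrands such that, for all $i$, $T$ and $\eps>0$,
\begin{equation}\label{ui}
\lim_{\delta\to0}\,\sup_n\Pb\Bigl(\sup_{D\subset[\tau,T],\,|D|\le\delta}\int_D(|\alpha_n^i|+|\sigma_n^i|_\cK^2)\,ds>\eps\Bigr)=0 .
\end{equation}
Then there are a subsequence and an extension $(\Omega\times Z,\Pb')$ on which $u$ is adapted, with the following properties.
\begin{itemize}
\item[(a)] $\cE_T(u)<\infty$ a.s., and $\E'1_A\cE_T(u)\le\liminf\E1_A\cE_T(u_n)$ for $A\in\cF$.
\item[(b)] $\Psi(\cdot,x_n)\to\Psi$ in law for every admissible $\Psi$.
\item[(c)] Suppose that for all $i,T$ the maps $1_{(\tau,T)}\la b(\cdot,u),e_i\ra\in L^1(0,T)$ and $1_{(\tau,T)}\Sigma(\cdot,u)^*e_i\in L^2(0,T;\cK)$ are admissible. Suppose also that their values at $u_n$ differ from $1_{(\tau,T)}\alpha_n^i$ and $1_{(\tau,T)}\sigma_n^i$ by terms that tend to $0$ in probability in these spaces. Then, for all $\varphi=e_i$,
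\begin{equation}\label{eqtau}
(u(t),\varphi)=1_{t\ge\tau}(\xi,\varphi)+\int_\tau^t\la b(s,u(s)),\varphi\ra\,ds+\int_\tau^t\Sigma(s,u(s-))^*\varphi\,dL .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{ui} and \eqref{leng}, each coordinate of $x_n$ satisfies the Aldous criterion \cite[Theorem VI.4.5]{JS}. So the laws of $x_n$ are tight on $Z$. We use the compactness theorem for stable convergence \cite{JM}, \cite[Chapters 2--3]{HL}. It provides a subsequence and a measure $\Pb'=\Pb(d\omega)Q(\omega,dz)$ such that
\begin{equation}\label{port}
\E'\phi\le\liminf_n\E\,\phi(\cdot,x_n)
\end{equation}
for every measurable $\phi\ge0$ that is lower semicontinuous in $z$. In particular, expectations converge for bounded $\phi$ that are continuous in $z$.

Let $(\cF'_t)$ be the usual augmentation of the filtration generated by $\cF_t$ and $z(r)$, $r\le t$. Take $A\in\cF_s$ and a bounded function $\Theta$ of the increments of the noise after $s$. Let $\phi$ be a bounded continuous function of finitely many integrals $\int_0^s\zeta(r)\arctan z_i(r)\,dr$, with $\zeta$ continuous. The identity $\E[1_A\phi(x_n)\Theta]=\E[1_A\phi(x_n)]\,\E\Theta$ passes to the limit. Such $\phi$ generate $\sigma(z(r):r<s)$. Applying this at times $s'\downarrow s$ shows that the increments after $s$ are independent of $\cF_s'$. So we have an extension.

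\textbf{Ad (a).} Apply \eqref{port} to $1_{\{\cE_T>R\}}$ and to $1_A\cE_T$.

\textbf{Ad (b).} Let $\phi$ be continuous with values in $[0,1]$. The function equal to $\phi(\Psi)$ on $\cC$ and to $1$ elsewhere is lower semicontinuous in $z$. Hence $\E'\phi(\Psi)\le\liminf\E\phi(\Psi(\cdot,x_n))+\delta$. Let $\delta\to0$, and apply the same to $1-\phi$.

\textbf{Ad (c).} Fix $i$ and $T$, and denote the two admissible maps by $\alpha$ and $\sigma$. Divide $(0,T)$ into $2^m$ equal intervals. For $k\in L^2(0,T;\cK)$ let $\Theta_mk$ be zero on the first interval. On each other interval let it be the mean of $k$ over the preceding one, projected onto the first $m$ vectors of a fixed orthonormal basis of $\cK$. The $\Theta_m$ are contractions that tend strongly to $I$, hence uniformly on compact sets. By (b) the laws of $\sigma(\cdot,x_n)$ are tight. Therefore $(\Theta_m-I)\sigma(\cdot,x_n)\to0$ in probability as $m\to\infty$, uniformly in $n$.

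The integral $\int_0^t\Theta_mk\,dL$ is a finite sum, defined for each $\omega$ and continuous in $k$. So
\[
\Psi_m=\int_0^T1\wedge\Bigl|z_i(t)-\int_0^t\alpha\,ds-\int_0^t\Theta_m\sigma\,dL\Bigr|\,dt
\]
is admissible. The equation for $u_n$ and \eqref{leng} give $\lim_m\limsup_n\E\Psi_m(\cdot,x_n)=0$. By (b), $\E'\Psi_m\to0$. Using \eqref{leng} on the extension, we obtain \eqref{eqtau} for a.e.\ $t$. Right continuity gives it for all $t$.
\end{proof}

\section{Existence of solutions}\label{S5}

We first take $J=0$ and solve \eqref{eqtau} for an arbitrary basis and arbitrary $(\tau,\xi)$. Under (H.1) and (H.2), or under (L.1) and (L.3), a path with $\cE_T(u)<\infty$ has $b(\cdot,u)\in L^1(0,T;V')$ and $\|\Sigma(\cdot,u)\|\in L^2(0,T)$. So \eqref{eqtau} extends from the $e_i$ to all $\varphi\in V$.

\begin{lemma}\label{Lest}
Assume (H.1). Let $u$ solve \eqref{eqtau}, and suppose that the It\^o formula holds for $|u|^2$. Then
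\begin{equation}\label{est}
\E1_A\cE_T(u)\le c_T\,\E1_A(1+|\xi|^2),\qquad A\in\cF_\tau,
\end{equation}
where $c_T$ depends only on $T$, $a$, $C$ and $h$.
\end{lemma}

The proof is in \ref{AppA}. The It\^o formula holds in finite dimensions. It also holds whenever $b(\cdot,u)\in L^2_{loc}(\R_+;V')$ a.s., by Gy\"ongy and Krylov \cite{GK}. Taking $A=\{|\xi|\le r\}$ in \eqref{est} gives bounds in probability for arbitrary $\xi$.

\subsection{Faedo--Galerkin approximation}

\begin{prop}\label{Psmall}
Under (H.1)--(H.3), equation \eqref{eqtau} has a solution on an extension, and this solution satisfies \eqref{est}.
\end{prop}

\begin{proof}
Let $\rho_n$ be a smooth even probability density on $H_n$, supported in $\{\|v\|_V\le\eps_n\}$. Choose $\eps_n\le1/n$ so that
\[
4\eps_nC_{2n+1}\le a,\qquad\eps_n\int_0^nh_{2n+1}\,dt\le2^{-n}.
\]
Let $\theta_n(u)=\min(1,(2-|u|/n)^+)$, and define
\begin{align*}
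b_n(t,u)&=\theta_n(u)\int_{H_n}b(t,u-v)\rho_n(v)\,dv-\tfrac a2(1-\theta_n(u))\Lambda u,\\
\Sigma_n(t,u)&=\theta_n(u)\int_{H_n}\Sigma(t,u-v)\rho_n(v)\,dv .
\end{align*}
For $|u|\le2n$ and $\|v\|_V\le\eps_n$, write $u=(u-v)+v$. Then (H.1) and (H.2) give
\[
2\la b(t,u-v),u\ra+\|\Sigma(t,u-v)\|^2\le-\tfrac a2\|u-v\|_V^2+3h(t)(1+|u|^2)+2\eps_nh_{2n+1}(t).
\]
The function $\sum_n\eps_nh_{2n+1}$ is locally integrable. By Jensen's inequality, $(b_n,\Sigma_n)$ satisfy (H.1) with $a/2$ in place of $a$, and with $C$ and $h$ independent of $n$.

On $H_n$ the maps $P_nb_n$ and $P_n\Sigma_n$ are Lipschitz, with constants in $L^1_{loc}(\R_+)$ and $L^2_{loc}(\R_+)$ respectively. Picard iteration gives a solution $u_n$ of the corresponding equation in $H_n$, started from $P_n\xi$ at time $\tau$ and zero before. By Lemma \ref{Lest} it satisfies \eqref{est} uniformly in $n$.

By (H.2) and (H.3), $\la b_n,e_i\ra\to\la b,e_i\ra$ $1$-regularly and $\Sigma_n^*e_i\to\Sigma^*e_i$ $2$-regularly. Lemma \ref{Lreg}(a) yields \eqref{ui}. Parts (b) and (c) of that lemma yield the hypotheses of Proposition \ref{Plim}(c). The bound \eqref{est} follows from Proposition \ref{Plim}(a).
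\end{proof}

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}\label{Sint}

If $J=0$, apply Proposition \ref{Psmall} with $\tau=0$. In general put $\tau_0=0$ and $\xi_0=u_0$. Given $(\tau_k,\xi_k)$, pass to an extension that carries a solution $v_k$ of \eqref{eqtau} with these data. Let $\tau_{k+1}$ be the first jump time of the counting process
\[
\int_{\tau_k}^t\!\int_Y1_{\{J(s,v_k(s-);y)\ne0\}}\,\eta(ds,dy).
\]
By (H.4), its compensator is at most $\int_{\tau_k}^th\,ds$. Put
\[
\xi_{k+1}=v_k(\tau_{k+1})+\int_{\{\tau_{k+1}\}\times Y}J(s,v_k(s-);y)\,\eta(ds,dy)
\]
if $\tau_{k+1}<\infty$, and $\xi_{k+1}=0$ otherwise. On a common extension we have $\sum_{k\ge1}\Pb(\tau_k\le T)\le\int_0^Th\,ds$, so $\tau_k\to\infty$ a.s. The process equal to $v_k$ on $[\tau_k,\tau_{k+1})$ solves \eqref{eq}. This proves the theorem.

We turn to the corollary. Conditions (H.1), (H.2) and (H.4) follow from \eqref{par} and Young's inequality, with test functions in $V_*$. The linear terms of $b$ satisfy (H.3). Let $\Phi$ be one of the two tested coefficients in (Loc), and consider the Borel set of all $(t,v,(v_n))\in[0,T]\times B_M\times B_M^{\mathbb N}$ with
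\[
v_n\wto v\qquad\text{and}\qquad\inf_n|\Phi(t,v_n)-\Phi(t,v)|>0 .
\]
Suppose that its projection to $[0,T]$ has positive measure. Von Neumann's selection theorem then gives measurable paths $v,v_n$ with these properties on the projection; set them to zero elsewhere. By the Rellich theorem $v_n\to v$ in $L^2(0,T;L^2_{loc})$, which contradicts (Loc). So (H.3) holds.

For the last assertion, take $F=F_\circ$ and $J=0$, and add $\int_{Y\setminus Y_0}F_\circ\,d\mu$ to the drift. Since $\mu(Y\setminus Y_0)<\infty$, this preserves (H.1)--(H.3). \qed

\subsection{Proof of Theorem \ref{T2}}

By the argument of Section \ref{Sint}, it suffices to prove Proposition \ref{Psmall} under (L.1)--(L.3). We use three facts.

First, for each $y\in L^2$ the map $u\mapsto(\Gamma u)^*y$ is Hilbert--Schmidt from $V$ to $\cK$, because $\int|\gamma_i|_\cK^2|y|^2dx<\infty$. Approximation by operators of finite rank shows that $u\mapsto\mathcal T\Gamma u$ is compact from $V$ to $\mathcal L_{HS}(\cK,L^2)$ whenever $\mathcal T$ is compact on $L^2$.

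Second, $|\beta(w,u,y)|\le c\|w\|_V\|u\|_V\|y\|_{L^3}$. Approximating $y$ in $L^3$ by bounded functions with bounded support, we get
\begin{equation}\label{beta}
|\beta(w,u,y)|\le(\eps\|w\|_V+c_\eps|w|)\|u\|_V
\end{equation}
uniformly for $y$ in a compact subset of $L^3$.

Third, the same approximation shows that $\beta(w_n,u_n,y_n)\to\beta(w,u,y)$ if $w_n\wto w$ and $u_n\wto u$ in $V$ and $y_n\to y$ in $L^3$. Note also that $u_n\wto u$ in $V$ implies $P_nu_n\wto u$ in $V$.

\medskip\noindent\textbf{Step 1. Approximation.} Put
\[
b_n=-\cA u-\cB(P_nu,u)+f+g(t,P_nu),\qquad\Sigma_n=\Sigma_0u+\Sigma_1(t,P_nu).
\]
These coefficients satisfy (H.1) uniformly in $n$. By the facts above and \eqref{ehr}, they satisfy (H.2) and (H.3) for each $n$. Successive applications of Proposition \ref{Psmall} give solutions $u_n$ on a common extension, satisfying \eqref{est} uniformly in $n$. Since $|\cB(P_nu,u)|_{V'}\le c_n|u|\|u\|_V$, we have $b_n(\cdot,u_n)\in L^2_{loc}(\R_+;V')$ a.s.

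Apart from the terms $g$ and $\Sigma_1$, the coefficients tested with $e_i$ converge regularly. Those two terms have linear growth in $|u|$. Hence \eqref{ui} holds, and Proposition \ref{Plim} provides a subsequence and a limit $u$.

\medskip\noindent\textbf{Step 2. A localized energy inequality.} Fix $j$. Write $K=K_j$, $C=C_j$, $S=I-K$ and $\psi=1-\chi_j$. By (L.2), $K$ is compact from $V$ to $H$, and
\[
S=\psi-C,\qquad S^2=\psi^2+\tilde C,\qquad\text{where }\tilde C=-\psi C-CS .
\]
The operator $\tilde C$ has the compactness properties and uniform bounds required of $C$ in (L.2). Put
\[
r(u)=2\|Su\|^2-2(\!(u,S^2u)\!),\qquad Du=S\Sigma_0u-\Sigma_0Su .
\]
The maps $u\mapsto\nabla(Su)-\psi\nabla u$ and $u\mapsto\nabla(S^2u)-\psi^2\nabla u$ are compact from $V$ to $L^2$. The terms $\int\psi^2q(\nabla u,\nabla u)$ cancel in $r$. So $r$ is a finite sum of inner products of a bounded and a compact linear function of $u\in V$.

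Taking the adjoint of $C:H\to L^2$ gives $K\Pi=\Pi\chi_j+C^*$. Hence
\[
-Du=C^*\Gamma u-\Pi\sum_i\gamma_i(\partial_i\chi_j)u-\Pi\Gamma Cu,
\]
and $D$ is compact from $V$ to $\mathcal L_{HS}(\cK,H)$. Finally, the antisymmetry in (L.1) gives
\begin{equation}\label{flux}
\beta(w,u,S^2u)=-\frac12\sum_i\int_\cO\partial_i(\psi^2)\,(\mathcal M_i(w)u)\cdot u\,dx+\beta(w,u,\tilde Cu).
\end{equation}

Choose $\eps>0$ with $(1+\eps)(2-a)\le2$. Then
\[
\|S\Sigma_n\|^2\le(1+\eps)\|\Sigma_0Su\|^2+c\|Du\|^2+c\|S\Sigma_1(t,P_nu)\|^2,
\]
and the first term on the right is at most $2\|Su\|^2+c|Su|^2$. Since $P_nu-P_nKu=P_nSu$, we may replace $P_nu$ by $P_nKu$ in $g$ and $\Sigma_1$ at the cost of $c|Su|$. We obtain
\begin{equation}\label{loc}
2\la b_n(t,u),S^2u\ra+\|S\Sigma_n(t,u)\|^2\le c_0|Su|^2+\Phi_{n,j}(t,u),
\end{equation}
where, with $c_0$ and $c$ independent of $n$ and $j$,
\begin{align*}
\Phi_{n,j}=c\bigl(&|r(u)|+\|Du\|^2+\|S\Sigma_1(t,P_nKu)\|^2+|Sg(t,P_nKu)|^2\\
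&+|\la f(t),S^2u\ra|+|\beta(P_nu,u,S^2u)|\bigr).
\end{align*}

Let $\Phi_j$ be the same expression with $I$ in place of $P_n$. We claim that $\Phi_{n,j}\to\Phi_j$ $1$-regularly. For all terms but the last, this follows from compactness, \eqref{ehr} and Young's inequality. For the last term use \eqref{flux} with $w=P_nu$. The integral there extends over a bounded set, on which weak convergence in $V$ implies convergence in $L^3$. It is also bounded by $c|u|^{3/2}\|u\|_V^{3/2}$. For the remaining part of \eqref{flux} use \eqref{beta} and the third fact, since $\tilde C$ is compact from $H$ to $L^3$. This proves the claim.

The uniform bounds in (L.2) and \eqref{flux} also give
\[
\Phi_j(t,u)\le c\bigl(h(t)+|f(t)|_{V'}^2+(1+|u|)\|u\|_V^2\bigr)\quad\text{for all }j.
\]
Moreover $\Phi_j(t,u)\to0$ for each $(t,u)$, because $S_j=I-K_j\to0$ strongly in $H$ and in $V$. By dominated convergence, $\int_\tau^T\Phi_j(t,u(t))\,dt\to0$ $\Pb'$-a.s. By Lemma \ref{Lreg} and Proposition \ref{Plim}(b), this integral is the limit in law of $\int_\tau^T\Phi_{n,j}(t,u_n(t))\,dt$. Therefore
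\begin{equation}\label{err}
X_{n,j}(t):=|S_j\xi|^2+\int_\tau^t\Phi_{n,j}(s,u_n)\,ds\quad\text{satisfies}\quad\lim_j\limsup_n\Pb(X_{n,j}(T)\ge\delta)=0
\end{equation}
for every $\delta>0$.

\medskip\noindent\textbf{Step 3. No energy escapes to infinity.} The operator $S_j$ extends to $V'$ by duality, so the It\^o formula of \cite{GK} applies to $S_ju_n$. Work on the event $\{|S_j\xi|^2<\delta\}\in\cF_\tau$, and stop when $X_{n,j}$ reaches $\delta$. By \eqref{loc}, the stopped process $e^{-c_0(t-\tau)}|S_ju_n(t)|^2$ is dominated by a nonnegative local martingale that starts from $\delta$. The maximal inequality gives
\[
\Pb\Bigl(\sup_{t\le T}|S_ju_n(t)|^2>\eps\Bigr)\le\frac{\delta e^{c_0T}}\eps+\Pb(X_{n,j}(T)\ge\delta).
\]
By \eqref{err}, the left side tends to zero as first $n\to\infty$ and then $j\to\infty$. Now
\[
|(I-P_m)u_n|\le|S_ju_n|+\|(I-P_m)K_j\|_{V\to H}\|u_n\|_V,
\]
and the operator norm tends to zero as $m\to\infty$. Each single $u_n$ lies in $L^2(0,T;H)$, so
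\begin{equation}\label{tail}
\lim_{m\to\infty}\sup_n\Pb\bigl(\|(I-P_m)u_n\|_{L^2(0,T;H)}>\eps\bigr)=0,\qquad\eps>0 .
\end{equation}

\medskip\noindent\textbf{Step 4. Passage to the limit.} Given $\delta>0$, \eqref{tail} allows us to choose $R$ and $m_k$ so that the set
\[
\cC=\bigl\{\cE_T(u)\le R^2\text{ and }\|(I-P_{m_k})u\|_{L^2(0,T;H)}\le1/k\text{ for all }k\bigr\}
\]
contains $(\cdot,x_n)$ with probability at least $1-\delta$ for every $n$. Its sections are closed. On them, convergence in $Z$ implies convergence of the paths in $L^2(0,T;H)$. So the Lipschitz terms $g(\cdot,u)$ and $\Sigma_1(\cdot,u)$ are admissible. By \eqref{tail}, replacing $P_nu_n$ by $u_n$ in these terms causes an error that tends to zero in probability. The other terms are covered by Lemma \ref{Lreg}. Parts (c) and (a) of Proposition \ref{Plim} give \eqref{eqtau} and \eqref{est}. \qed

\section{Applications}\label{S6}

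For the three systems below, the drift conditions of Corollary \ref{C1} are checked in \cite[Section 6]{M14}. So that corollary applies to them in the setting considered there. We now verify the hypotheses of Theorem \ref{T2}.

Let $\cO\subset\R^3$ be $\R^3$ itself or a uniformly $C^2$ domain in the sense of \cite{FKS}. Examples are smooth exterior domains, half-spaces, layers and cylinders. Let $H_0$ and $V_0$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\cO;\R^3)$. Put
\[
H_1=(\nabla H^1(\cO))^\perp\subset L^2(\cO;\R^3),\qquad V_1=H_1\cap H^1,\qquad H_2=L^2(\cO),\qquad V_2=H^1_0(\cO).
\]

\begin{lemma}\label{Lcut}
Each pair $(H_i,V_i)$, $i=0,1,2$, satisfies (L.2).
\end{lemma}

The proof is in \ref{AppB}. Condition (L.2) clearly passes to products. Let $\beta_0(w,u,v)=\int(w\cdot\nabla u)\cdot v\,dx$. For $w\in V_0$ or $w\in V_1$, integration by parts shows that $\beta_0$ is antisymmetric in $u,v\in H^1$. This gives the antisymmetry in (L.1) in all three cases.

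\subsection{Stochastic Navier--Stokes equations}
Here $H=H_0$, $V=V_0$, $\|u\|^2=\nu|\nabla u|^2$ and $\beta=\beta_0$. The bound on $\Sigma_0$ in (L.3) holds if
\[
\sum_{i,k}(\gamma_i(x),\gamma_k(x))_\cK\,\zeta_i\zeta_k\le(2-a)\nu|\zeta|^2,\qquad x\in\cO,\ \zeta\in\R^3 .
\]
The left side includes both the Gaussian and the jump transport noise.

\subsection{Magneto-hydrodynamic equations}
We rescale the magnetic field $\mathfrak b$ so that the coupling constant is $1$. Then $H=H_0\times H_1$, $V=V_0\times V_1$, $\|(u,\mathfrak b)\|^2=\nu|\nabla u|^2+\nu'|\curl\mathfrak b|^2$, and
\[
\beta\bigl((w,\mathfrak a),(u,\mathfrak b),(v,\mathfrak c)\bigr)=\beta_0(w,u,v)-\beta_0(\mathfrak a,\mathfrak b,v)+\beta_0(w,\mathfrak b,\mathfrak c)-\beta_0(\mathfrak a,u,\mathfrak c).
\]
The equivalence of norms in (L.1) follows from \eqref{gaf}. That inequality also shows that the projection onto $H_1$ maps $C_c^\infty$ into $V_1$, so $V_1$ is dense in $H_1$.

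\subsection{Boussinesq equations}
Here $H=H_0\times H_2$, $V=V_0\times V_2$, $\|(u,\vartheta)\|^2=\nu|\nabla u|^2+\kappa|\nabla\vartheta|^2$, and
\[
\beta\bigl((w,\vartheta'),(u,\vartheta),(v,\theta)\bigr)=\beta_0(w,u,v)+\beta_0(w,\vartheta,\theta).
\]
The buoyancy term $\Pi((0,0,\vartheta),u_3)$ is bounded and linear on $H$, and is included in $g$.

\begin{cor}
In every such domain, each of the three systems has a global martingale solution for arbitrary initial data in $H$ and any noise satisfying (L.3) and (H.4).
\end{cor}

In particular, suppose that $G$ is a transport term plus a Lipschitz map on $H$, as in (L.3), and that $F_\circ$ is Lipschitz from $H$ to $L^2(\mu;H)$ with linear growth. Then assumption (F.3) of \cite{M14} is superfluous for these systems. Compensating the large jumps, as in Section \ref{Sint}, gives \eqref{mom} as well.

\section{Counterexamples: proof of Theorem \ref{T3}}\label{S7}

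\noindent\textbf{Ad (a).} Let $H=L^2(\R^d)$, $V=H^1(\R^d)$ and $du=\Delta u\,dt+\sqrt2\,\nabla u\cdot dW$, with $Y_W=\R^d$. All assumptions hold, with $a=0$. The Fourier projection of a solution onto a ball solves a linear equation with bounded operators, whose solution is unique. Hence $u(t,x)=u_0(x+\sqrt2W(t))$. If $u_0\notin V$, then $u(t)\notin V$ for all $t$.

\medskip\noindent\textbf{Ad (b).} Let $H=\ell^2$ with coordinates $u=(r,x_1,x_2,\dots)$, and $\|u\|_V^2=r^2+\sum4^kx_k^2$. Take a continuous $\psi:\R_+\to[0,1]$ that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. With $\psi_k=\psi(4^kx_k^2/k)$, consider the deterministic system
\[
r'=-r-\sum_k4^k\psi_kx_k^2,\qquad x_k'=4^k(r\psi_k-1)x_k .
\]
Here $\la b(u),u\ra=-\|u\|_V^2$ and $|b(u)|_{V'}\le(2+|r|)\|u\|_V+\|u\|_V^2$. On a ball of $V$ only finitely many $\psi_k$ can be nonzero, so (H.3) holds. Start from $r=3$ and $x_k=\sqrt k\,2^{-k}$. For any solution, $r\ge2$ on some interval $[0,\delta]$. On that interval $\psi_k=1$ and $x_k'\ge4^kx_k$. So $x_k(\delta)\to\infty$ as $k\to\infty$, which is impossible.

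\medskip\noindent\textbf{Ad (c).} Let $Y=Y_0$ be one point of mass $1$, and take $G=0$, $\cR=0$, $u_0=0$ and $F=-\Phi(t,u)$. With positive probability $\eta$ has no atom in $[0,T]$. So it suffices to find a bounded $\Phi$, Lipschitz on $H$ uniformly in $t$, for which
\begin{equation}\label{det}
u'+\cA u+\cB(u,u)=f+\Phi(t,u),\qquad u(0)=0,
\end{equation}
has no weak solution on any $[0,T]$. We build $\cB$ from quadratic gates, an idea of Tao \cite{Tao}. The final contradiction has the form of Yablo's paradox \cite{Ya}.

\smallskip\noindent\emph{Modes and gates.} We use countably many modes $\alpha$, each with a frequency $\lambda(\alpha)\ge1$. Realize them as orthonormal functions $e_\alpha\in C_c^\infty(\R^3)$ with disjoint supports and $|\nabla e_\alpha|^2=\lambda(\alpha)$. Let $H$ and $V$ be their closed spans in $L^2$ and $H^1$, so that $\cA e_\alpha=\lambda(\alpha)e_\alpha$. We denote a mode and its coordinate by the same letter.

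A \emph{gate} with control $\omega$, acting on $(\alpha,\alpha')$, is a term
\[
\kappa\,w_\omega(u_{\alpha'}v_\alpha-u_\alpha v_{\alpha'}),\qquad0<\kappa\le(\lambda(\omega)\lambda(\alpha)\lambda(\alpha'))^{1/2},
\]
in $\la\cB(w,u),v\ra$. It rotates $(\alpha,\alpha')$ with angular velocity $\kappa\omega(t)$, and does not affect $\omega$.

Every mode will be acted on by at most three gates. By the Cauchy--Schwarz inequality, $\cB$ is then bounded from $V\times V$ to $V'$, and it is antisymmetric. Each coordinate of $\cB(w,u)$ is a finite sum, bounded by $c_\alpha|w||u|$. So $\cB$ is bounded from $H\times H$ to $V_*'$, where $V_*$ is a weighted $\ell^2$ space with large enough weights. Locality of $\cB$ on bounded sets of $L^2(0,T;H)$ is clear for $\varphi=e_\alpha$, and extends to $V_*$ by density. Thus (B.1)--(B.5) of \cite{M14} hold.

\smallskip\noindent\emph{Transfers.} Let $\lambda_m=16^m$ and $\delta_m=32^{-m}$. Suppose that $\alpha,\alpha'$ have frequencies in $\{\lambda_{m-1},\lambda_m,\lambda_{m+1}\}$, and fix a time window of length between $\delta_m/4$ and $\delta_m$. Let $\vartheta(t)$ increase from $0$ to $\pi/2$ inside the window, as a rescaled copy of one fixed smooth function. Introduce a new control mode $\omega$ of frequency $1/\delta_m$, and a gate on $(\alpha,\alpha')$ with the maximal $\kappa$. Choose the component $f_\omega=d\omega/dt+\omega/\delta_m$ of the force so that
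\[
\kappa\,\omega=d\vartheta/dt+(\lambda(\alpha')-\lambda(\alpha))\sin\vartheta\cos\vartheta .
\]
The gate is closed outside the window. If $\alpha'=0$ at the start of the window, then $(\alpha,\alpha')=\varrho(t)(\cos\vartheta,\sin\vartheta)$ throughout it. So the whole content of $\alpha$ moves to $\alpha'$, multiplied by a factor between $e^{-c2^{-m}}$ and $1$. We call this a \emph{transfer} $\alpha\to\alpha'$. Its contribution to $\|f\|^2_{L^2(V')}$ is at most
\[
c\,\delta_m^{-2}\kappa^{-2}\le c\,\delta_m^{-1}\lambda_m^{-2}=c\,8^{-m}.
\]
Disjoint pairs with the same frequencies and the same window can share one control.

\smallskip\noindent\emph{Detectors.} There is one mode $\zeta$ of frequency $1$ that belongs to no gate. For each $j\ge2$ we build a detector, which tests whether $\zeta$ is positive. It has its own modes $x_m,y_m,\bar y_m$ for $m\ge j$, and $z_{k,m}$ for $j\le m\le k$, all of frequency $\lambda_m$. Put $t_j=2\delta_{j-1}$ and
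\[
U_m=(t_j-\delta_m,\,t_j-\delta_{m+1}),\qquad D_m=(t_j+\delta_{m+1},\,t_j+\delta_m).
\]
The detector works within $(\delta_{j-1},3\delta_{j-1})$. These intervals are disjoint and accumulate at $0$. It proceeds as follows.
\begin{enumerate}
\item On $U_{j-1}$, the force $f$ has component $1$ along $x_j$, and $\Phi=\min(\zeta^+,1)\,e_{y_j}$. At the end of $U_{j-1}$, $x_j$ has a fixed value $a_j\in(0,1)$, and $y_j$ has a value $s_j\in[0,\delta_{j-1}]$.
\item For $m\ge j$, the three thirds of $U_m$ are the windows of the transfers $y_m\to\bar y_m$, $\bar y_m\to y_{m+1}$ and $x_m\to x_{m+1}$, in this order.
\item For $m\ge j$, a gate of strength $\kappa_m$ with control $\bar y_m$ acts on $(x_m,z_{m,m})$.
\item For $m>j$, the transfers $z_{k,m}\to z_{k,m-1}$, $k\ge m$, take place on $D_m$ with one shared control.
\item On $D_j$, $\Phi=(r_j-|Z_ju|)^+e_\zeta$. Here $Z_j$ projects onto the modes $z_{k,j}$, $k\ge j$.
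\end{enumerate}
The constants $\kappa_m$ and $r_j\in(0,1)$ are chosen below, and $\Phi=0$ at all other times. Thus $|\Phi|\le1$ and $\Phi$ is $1$-Lipschitz. Also $f\in L^2(\R_+;V')$, because $\sum_j(\delta_{j-1}+\sum_{m\ge j}8^{-m})<\infty$.

The coordinates of any weak solution of \eqref{det} satisfy the corresponding ordinary differential equations. Each mode of a detector vanishes until it is first forced or one of its gates opens. So every such mode is determined by $s_j$ through finitely many of the steps above.

In particular $\bar y_m=s_j\pi_m(t)$, where $\pi_m\ge0$ does not depend on the solution and is supported in the first two thirds of $U_m$. The product of all damping factors is bounded below, since $\sum\lambda_m\delta_m<\infty$. Hence $\int\pi_m\,dt\ge c_1\delta_m$ for an absolute constant $c_1\in(0,1]$. Choose
\[
\kappa_m=c_12^m\Big/\!\int\pi_m\,dt\ \le\ 64^m=\lambda_m^{3/2}.
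\]
The modes $x_m$ and $z_{m,m}$ have equal frequencies. So the gate in item 3 rotates them by exactly the angle $\theta_m=c_12^ms_j$. On $D_j$ we therefore have
\[
z_{k,j}(t)=a_j\,d_k(t)\sin\theta_k\prod_{j\le m<k}\cos\theta_m,
\]
where the damping factors $d_k(t)$ exceed an absolute constant $d>0$.

If $s_j=0$, then $Z_ju=0$ on $D_j$. Suppose $s_j>0$. Since $\theta_j\le\frac18$, the first $k$ with $\theta_k>\frac12$ has $\theta_k\le1$, and the preceding angles are at most $\frac12,\frac14,\dots$ For this $k$ we get $z_{k,j}\ge a_jd/8$. We set $r_j=a_jd/8$. Then on $D_j$
\[
\Phi=r_je_\zeta\quad\text{if }s_j=0,\qquad\qquad\Phi=0\quad\text{if }s_j>0 .
\]

\smallskip\noindent\emph{The contradiction.} We have $\zeta(0)=0$ and $\zeta'=-\zeta+(\Phi,e_\zeta)$, so $e^t\zeta(t)$ is nondecreasing. Suppose first that $\zeta>0$ on $(0,T]$. Then $s_j>0$ for all large $j$. So $(\Phi,e_\zeta)=0$ near $t=0$, and $\zeta$ vanishes there, a contradiction. Otherwise $\zeta=0$ on some interval $[0,t_0]$ with $t_0>0$. Then $s_j=0$ for all large $j$, and $\zeta'=r_j>0$ on $D_j\subset[0,t_0]$. This is again a contradiction. \qed

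\appendix

\section{Proof of Lemma \ref{Lest}}\label{AppA}

For $t\ge\tau$ the It\^o formula reads
\[
|u(t)|^2=|\xi|^2+\int_\tau^t\bigl(2\la b,u\ra+\|\Sigma\|^2\bigr)ds+M(t)+N(t),
\]
where $M=2\int\Sigma^*u(s-)\,dL$ and $N=\iint|F|^2d\tilde\eta$. We may assume that $m_A=\E1_A(1+|\xi|^2)$ is finite. Multiply by $1_A$, and stop at the first time $\rho\ge\tau$ at which $|u(t)|^2+\int_\tau^t\|u\|_V^2ds$ exceeds $r$. By (H.1), $\int_\tau^{T\wedge\rho}\|\Sigma\|^2ds$ is bounded, so the stopped processes $M$ and $N$ are martingales.

The first inequality in (H.1) and Gronwall's lemma give
\[
\E1_A\int_\tau^{T\wedge\rho}(\|u\|_V^2+h|u|^2)\,ds\le c_Tm_A .
\]
By the second inequality, $I:=\E1_A\int_\tau^{T\wedge\rho}\|\Sigma\|^2ds\le c_Tm_A$. With suprema taken up to $T\wedge\rho$, we have $\E1_A\sup|N|\le2I$, because $N$ is the difference of two increasing processes with equal means. The Burkholder--Davis--Gundy and Young inequalities give
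\[
\E1_A\sup|M|\le\tfrac12\E1_A\sup|u(s-)|^2+cI,
\]
and the right side is finite. Take the supremum in the It\^o formula, absorb the first term, and let $r\to\infty$. \qed

\section{Proof of Lemma \ref{Lcut}}\label{AppB}

In a uniformly $C^2$ domain we have the embedding $H^1\subset L^6$, the local Rellich theorem and the trace inequality $\|y\|^2_{L^2(\partial\cO)}\le c|y|\|y\|_{H^1}$. We use two further known estimates.

The first is the Gaffney inequality. Suppose that $y,\curl y,\varrho\in L^2$ and $\int y\cdot\nabla\phi=-\int\varrho\phi$ for all $\phi\in H^1$. Then $y\in H^1$ and
\begin{equation}\label{gaf}
\|y\|_{H^1}\le c(|y|+|\varrho|+|\curl y|).
\end{equation}
For bounded domains see \cite[Section 2]{ABDG}. The uniform case follows by a partition of unity.

The second is Stokes regularity. Let $\Lambda$ be the operator in $H_0$ associated with the $H^1$ inner product on $V_0$. Then $D(\Lambda)\subset H^2$, $\Lambda u=\Pi(u-\Delta u)$, and
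\begin{equation}\label{H2}
\|u\|_{H^2}\le c|\Lambda u|;
\end{equation}
see \cite[Theorem III.2.1.1]{So}. Below $\chi$ stands for $\chi_j$. The constants depend only on $\cO$ and $\|\chi\|_{W^{2,\infty}}$, and so are uniform in $j$.

For $(H_2,V_2)$ take $K_j=\chi_j$. Now let $H$ be $H_0$ or $H_1$. Define operators on $H$ by
\[
M=\Pi\chi,\qquad Q=(I-\Pi)\chi,\qquad\text{so that }M=\chi-Q .
\]
The range of $I-\Pi$ contains $\nabla H^1$ and consists of curl-free fields. So $Qw$ satisfies the hypotheses of \eqref{gaf} with $\curl Qw=0$ and $\varrho=\nabla\chi\cdot w$. Likewise $Q^*y=\Pi\chi(I-\Pi)y$ satisfies them with $\varrho=0$ and $\curl Q^*y=\nabla\chi\times(I-\Pi)y$. Hence
\begin{equation}\label{Q}
\|Qw\|_{H^1}\le c(|Qw|+|\nabla\chi\cdot w|)\le c|w|,\qquad\|Q^*y\|_{H^1}\le c|y| .
\end{equation}

\medskip\noindent\textbf{The pair $(H_1,V_1)$.} Take $K_j=M$, so that $C_j=-Q$. If $w_n\wto0$ in $H$, then $Qw_n\wto0$ in $H^1$, and $|Qw_n|^2=(\chi w_n,Qw_n)\to0$ by the Rellich theorem. So $Q$ is compact from $H$ to $L^2$, and by interpolation also to $L^3$. By \eqref{Q} it is compact from $V_1$ to $H^1$. As $j\to\infty$, both $|Qw|$ and $|\nabla\chi_j\cdot w|$ tend to zero. By \eqref{Q}, $K_j\to I$ strongly in $H_1$ and in $V_1$.

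\medskip\noindent\textbf{The pair $(H_0,V_0)$.} Here $M$ does not preserve the no-slip condition. Let $\Delta_k$ be the spectral projections of Section \ref{S3} for the above $\Lambda$, and put
\[
K_j=\sum_{|k-l|\le1}\Delta_kM\Delta_l .
\]
This operator is self-adjoint, and is bounded on $H_0$ and on $V_0$ uniformly in $j$. It tends strongly to $I$ on each $\Delta_lH_0$, and hence in both spaces. It remains to estimate $C=K_j-\chi$.

For $u\in D(\Lambda)$ and $y\in H_0\cap H^1$, Green's formula gives
\begin{equation}\label{green}
(\Lambda u,y)=(u,y)_{H^1}-\int_{\partial\cO}\partial_nu\cdot y .
\end{equation}
If $u\in\Delta_kH_0$, then \eqref{H2} and the trace inequality give $\|\partial_nu\|_{L^2(\partial\cO)}\le c2^{3k/2}|u|$. Taking $u=\Lambda^{-1}\Delta_ky$ in \eqref{green}, we find $|\Delta_ky|\le c2^{-k/2}\|y\|_{H^1}$. By \eqref{Q} this means $\|\Delta_kQ^*\|\le c2^{-k/2}$.

From now on let $w\in\Delta_lH_0$ with $|w|=1$. By duality, \eqref{Q} and the trace inequality,
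\begin{equation}\label{Ql}
|Qw|\le c2^{-l/2},\qquad\|Qw\|_{H^1}\le c,\qquad\|Qw\|_{L^2(\partial\cO)}\le c2^{-l/4}.
\end{equation}
Let $u\in\Delta_kH_0$ with $|u|=1$ and $k\ge l+2$. Apply \eqref{green} twice, noting that $\chi u$ and $\chi w$ vanish on the boundary:
\begin{align*}
(\Lambda u,Mw)-(Mu,\Lambda w)={}&(u,\chi w)_{H^1}-(\chi u,w)_{H^1}-(u,Qw)_{H^1}+(Qu,w)_{H^1}\\
&+\int_{\partial\cO}(\partial_nu\cdot Qw-\partial_nw\cdot Qu).
\end{align*}
The terms $\int\chi\nabla u:\nabla w$ cancel, so the first line is $O(2^k)$. By \eqref{Ql} the second line is $O(2^{3k/2-l/4})$. Thus $M_{kl}=\Delta_kM\Delta_l$ satisfies $\|\Lambda M_{kl}-M_{kl}\Lambda\|\le c2^{3k/2-l/4}$. We have $\Lambda\ge4^k$ on $\Delta_kH_0$ and $\Lambda\le4^{k-1}$ on $\Delta_lH_0$. Hence $\|M_{kl}\|\le c2^{-k/2-l/4}+\frac14\|M_{kl}\|$, that is,
\begin{equation}\label{off}
\|M_{kl}\|=\|M_{lk}\|\le c2^{-k/2-l/4},\qquad k\ge l+2 .
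\end{equation}

Now write
\[
Cw=-Qw-y_--y_+,\qquad y_-=\sum_{k\le l-2}\Delta_kMw,\qquad y_+=\sum_{k\ge l+2}\Delta_kMw .
\]
From \eqref{off},
\[
|y_-|\le c2^{-l/2},\qquad\|y_-\|_{H^1}\le c2^{l/4},\qquad|y_+|\le c2^{-3l/4}.
\]
To bound $y_+$ in $H^1$, note that $y_+=Mw-\sum_{k\le l+1}\Delta_kMw$ lies in $H_0\cap H^1$, and that $\curl Mw=\curl(\chi w)$. By \eqref{H2}, $N:=\|\curl y_+\|_{H^1}\le c4^l$. Integration by parts and the trace inequality give
\[
|\curl y_+|^2\le c|y_+|N+c(|y_+|N)^{1/2}\|y_+\|_{H^1}.
\]
Together with \eqref{gaf} this yields $\|y_+\|_{H^1}^2\le c(|y_+|^2+|y_+|N)\le c2^{5l/4}$.

Apply the inequality $\|y\|_{L^3}\le c|y|^{1/2}\|y\|_{H^1}^{1/2}$ to each of $Qw$, $y_-$ and $y_+$. We conclude that
\[
\|C\Delta_l\|_{H_0\to L^2\cap L^3}\le c2^{-l/16},\qquad\|C\Delta_l\|_{V_0\to H^1}\le c2^{-3l/8}.
\]
So $C=\sum_lC\Delta_l$ converges in both operator norms, with bounds uniform in $j$. Finally, $\chi\Delta_l$ is compact from $H_0$ to $H^1$, by \eqref{H2} and the Rellich theorem. Hence so is $K_j\Delta_l=\sum_{|k-l|\le1}\Delta_k\Pi\chi\Delta_l$. Each $C\Delta_l$ is therefore compact, and so is $C$. \qed

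\end{document}
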